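\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\vk}{\varkappa}
\newcommand{\e}{\varepsilon}
\newcommand{\ds}{\partial_s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\SF}{SpFlow}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
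\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Relatively Schatten class perturbations]
{The index formula and higher-order spectral shift functions for relatively Schatten class perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the trace formula, Pushnitski's formula, and the index formula for
$\bD=(d/dt)+A_-+B(t)$ from relatively trace class perturbations $B(t)$ to perturbations in the
relative Schatten class of any order $n$. For $n\ge2$, neither the pair
$(\bH_2,\bH_1)=(\bD\bD^*,\bD^*\bD)$ nor the pair of asymptotes $(A_+,A_-)$ need have a Krein
spectral shift function. We show that the $n$th Taylor remainder of $f(\bH_2)-f(\bH_1)$ in the
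coupling constant is trace class and has a locally integrable spectral shift function
$\eta_n^{\bH}$. It is computed from the spectral shift function $\eta_n$ of order $n$ of the
asymptotes by
\[
\eta_n^{\bH}(\lambda)=\frac{(2\lambda^{1/2})^{n-1}}{\pi}\int_{-\lambda^{1/2}}^{\lambda^{1/2}}
T_{n-1}\big(\nu\lambda^{-1/2}\big)\,\frac{\eta_n(\nu)\,d\nu}{(\lambda-\nu^2)^{1/2}}
\quad\text{for a.e. }\lambda>0,
\]
where $T_{n-1}$ is the Chebyshev polynomial. In the Fredholm case the index of $\bD$ can be read
off from either function, or from a modified perturbation determinant. The order $n$ cannot be
lowered. The path need not be differentiable, and $A_-$ may be replaced by a background path
subject to no compactness condition. The results apply to perturbations of Dirac operators in all
dimensions with arbitrarily slow power decay.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

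We first give the setting and the main formulas, and then discuss earlier work.

Let $A_-$ be self-adjoint in a separable complex Hilbert space $\cH$. Let $B(t)$, $t\in\R$, be
symmetric $A_-$-bounded operators with $B(-\infty)=0$ and $B(+\infty)=B_+$. Put $A_+=A_-+B_+$ and,
in $L^2(\R;\cH)$,
\[
\bD=\frac{d}{dt}+A_-+B(t),\qquad \bH_1=\bD^*\bD,\qquad \bH_2=\bD\bD^*.
\]
With $\|\cdot\|_n$ the norm of the Schatten class $\cB_n$, consider the condition
\begin{equation}\label{1.1}
\int_\R\big\|B'(t)(|A_-|+I)^{-1}\big\|_n\,dt<\infty .
\end{equation}
Building on work of Pushnitski \cite{Pu}, Gesztesy, Latushkin, Makarov, Sukochev, and Tomilov
\cite{GLMST} proved that \eqref{1.1} with $n=1$ implies the trace formula
\begin{equation}\label{1.2}
\tr\big((\bH_2-z)^{-1}-(\bH_1-z)^{-1}\big)=\frac1{2z}\tr\big(g_z(A_+)-g_z(A_-)\big),
\end{equation}
where $g_z(\nu)=\nu(\nu^2-z)^{-1/2}$ and $z\in\C\setminus[0,\infty)$. From it they deduced
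Pushnitski's formula for the two Krein spectral shift functions,
\begin{equation}\label{1.3}
\xi(\lambda;\bH_2,\bH_1)=\frac1\pi\int_{-\lambda^{1/2}}^{\lambda^{1/2}}
\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\lambda-\nu^2)^{1/2}},
\end{equation}
and, for boundedly invertible $A_\pm$, the equality $\ind(\bD)=\xi(0;A_+,A_-)$.

In this paper $n$ is an arbitrary positive integer. For $n\ge2$, the two sides of \eqref{1.2} and
of \eqref{1.3} are in general undefined. We therefore replace $B(t)$ by $sB(t)$, denote the
resulting operators by $\bH_j(s)$, and consider the Taylor remainders
\begin{equation}\label{1.4}
\Rem_nF=F(1)-\sum_{j=0}^{n-1}\frac{F^{(j)}(0)}{j!}
=\int_0^1\frac{(1-s)^{n-1}}{(n-1)!}\,F^{(n)}(s)\,ds .
\end{equation}
Our first result is that \eqref{1.1} implies
\begin{equation}\label{1.5}
\tr\Rem_n\big[(\bH_2(s)-z)^{-1}-(\bH_1(s)-z)^{-1}\big]=\frac1{2z}\tr\Rem_n\big[g_z(A_-+sB_+)\big],
\end{equation}
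and that both remainders are trace class. Since $\bH_1(0)=\bH_2(0)$, the case $n=1$ is
\eqref{1.2}.

Our second result is the analogue of \eqref{1.3}. Let $\eta_n$ be the spectral shift function of
order $n$ of the asymptotes, so that $\tr\Rem_n[h(A_-+sB_+)]=\int h^{(n)}\eta_n$, normalized as in
Section~\ref{s2}. Then $\tr\Rem_n[f(\bH_2(s))-f(\bH_1(s))]=\int_0^\infty f^{(n)}\eta_n^{\bH}$, where
\begin{equation}\label{1.6}
\eta_n^{\bH}(\lambda)=\frac{(2\lambda^{1/2})^{n-1}}{\pi}\int_0^\pi
\eta_n\big(\lambda^{1/2}\cos\vartheta\big)\cos((n-1)\vartheta)\,d\vartheta .
\end{equation}
Thus the mean value over a circle in \eqref{1.3} becomes the Fourier coefficient of order $n-1$.

Third, if $A_\pm$ are boundedly invertible, then $\bD$ is Fredholm and
\begin{equation}\label{1.7}
\begin{split}
\ind(\bD)&=\SF\big(\{A_-+B(t)\}_{t\in\R}\big)\\
&=(-1)^{n-1}\eta_n^{(n-1)}(0)=(-1)^{n-1}(\eta_n^{\bH})^{(n-1)}(0_+)\\
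&=\pi^{-1}\lim_{\e\downarrow0}\Im\ln{\det}_n\big(I+B_+(A_--i\e)^{-1}\big).
\end{split}
\end{equation}
Without invertibility, the last expression still computes a Witten index of order $n$, provided
the limit exists nontangentially.

Our actual hypothesis is weaker than \eqref{1.1} in three ways. The path need only be continuous
with summable oscillations. The operator $A_-$ may be replaced by a path $A_0(t)$ whose increments
satisfy no compactness condition, and then the formulas take the form of a relative index theorem.
Finally, for \eqref{1.6}, higher powers of $(|A_-|+I)^{-1}$ are allowed if the operators are
regular on the Hilbert scale. Example~\ref{e3.4} shows that the order $n$ is optimal, and that no
formula of finite order holds for all compact perturbations. We do not treat perturbations that
are only form bounded.

We turn to the history. The equality of index and spectral flow goes back to Atiyah, Patodi, and
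Singer; see Robbin and Salamon \cite{RS} for compact resolvents and Azzali and Wahl \cite{AW} for
a version with essential spectrum. We claim no novelty for that line of \eqref{1.7}. Formula
\eqref{1.2} is due to Callias \cite{Ca} for $\dim\cH<\infty$ and to Pushnitski \cite{Pu} for trace
class perturbations. Its consequences for the Witten index were worked out in \cite{CGPST}.
Extensions that cover differential operators were obtained by Carey, Gesztesy, Levitina, and
Sukochev \cite{CGLS}, by Carey, Grosse, and Kaad \cite{CGK}, and by Carey, Levitina, Potapov, and
Sukochev \cite{CLPS}. Very recently F\"urst and Kevo \cite{FK} allowed unbounded perturbations
that are not relatively compact. These papers weaken the hypothesis at high energies, by using
more resolvents, but they retain a trace class condition. For potentials on $\R^d$ this amounts to
integrable decay. Here it is the operator ideal that is enlarged.

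Spectral shift functions of order two are due to Koplienko \cite{Ko}, and those of all orders to
Potapov, Skripka, and Sukochev \cite{PSS}. For relatively Schatten class perturbations they were
constructed by van Nuland and Skripka \cite{NS} and by Chattopadhyay, van Nuland, and Pradhan
\cite{CNP}. F\"urst \cite{Fu} found a functional equation between higher-order spectral shift
functions for Callias operators over $\R^d$ with odd $d\ge3$. There the order is the dimension of
the base and comes from the Clifford algebra, and the analogue over the line is \eqref{1.3}. We
know of no earlier version of \eqref{1.5} or \eqref{1.6} with $n\ge2$.

The proof does not use \eqref{1.2}. The main difficulty is that $B(t)$ does not decay in $t$, so
that it is not a relatively Schatten class perturbation in $L^2(\R;\cH)$. We first show that the
$n$th derivative in $s$ is trace class locally in $t$, using exponential weights as in Combes and
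Thomas \cite{CT}. Comparison with frozen coefficients gives the global bound. The trace is then
reduced to boundary terms by commuting with a cutoff, a standard device in index theory on open
spaces; cf.\ \cite{Ca,Bu}. Abel transforms with a Chebyshev kernel are classical in the theory of
the Radon transform \cite{Co}.

Section~\ref{s2} states the hypothesis and the results. Section~\ref{s3} contains resolvent
estimates and examples. Sections~\ref{s4} and~\ref{s5} treat the two sides of the trace formula,
and Section~\ref{s6} proves it. Section~\ref{s7} proves \eqref{1.6} and computes the index, and
Section~\ref{s8} deals with the spectral flow and the Witten index.

As for notation, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, $p=-i\,d/dt$, and $\chi_k$
is the indicator of $[k,k+1]$. A function of $t$ is identified with the corresponding
multiplication operator. We let $\cB_{n/0}$ denote the bounded operators, and ${\det}_n$ the
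modified determinant \cite[Ch.~9]{Si}. Upward crossings count positively in the spectral flow. For
$h\in C_0^\infty(\R)$ we use the Helffer--Sj\"ostrand formula
\begin{equation}\label{HS}
h(\nu)=\frac1\pi\int_\C\bar\partial\tilde h(\zeta)\,(\nu-\zeta)^{-1}\,d^2\zeta ,
\end{equation}
where $\tilde h\in C_0^\infty(\C)$ extends $h$ and $\bar\partial\tilde h$ vanishes to infinite
order on $\R$.

\section{Principal Results}\label{s2}

Let $\vk\ge I$ be self-adjoint in $\cH$, and let $\cH_\gamma$, $\gamma\in\R$, be the Hilbert scale
with norms $\|\vk^\gamma\cdot\|$. Fix an integer $n\ge1$ and a real $\alpha\ge1$, and put
\[
N=n(\alpha-1)+1 .
\]
For a symmetric operator $X$ with domain $\cH_1$ that maps $\cH_N$ into $\cH_{N-1}$, set
\[
\|X\|_{\cX}=\|\vk^{N-1}X\vk^{-N}\|,\qquad [X]=\|\vk^{N-\alpha}X\vk^{-N}\|_n,\qquad
\|X\|_{\cY}=\|X\|_{\cX}+[X].
\]
Let $\cX$ and $\cY$ be the real Banach spaces defined by these norms.

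\begin{hypothesis}\label{h}
$(i)$ The maps $A_0:\R\to\cX$ and $B:\R\to\cY$ are continuous, and $\sum_{k\in\Z}o_k<\infty$, where
\[
o_k=\sup_{k\le t\le k+1}\big(\|A_0(t)-A_0(k)\|_{\cX}+\|B(t)-B(k)\|_{\cY}\big).
\]
In particular, both maps have limits at $\pm\infty$. We write $A_s(t)=A_0(t)+sB(t)$,
$A_{s,\pm}=A_s(\pm\infty)$, and $B_\pm=B(\pm\infty)$.\\
$(ii)$ For $s\in[0,1]$ and $t\in[-\infty,\infty]$, the operator $A_s(t)$ is self-adjoint and
$\dom(|A_s(t)|^N)=\cH_N$.
\end{hypothesis}

If $\alpha=1$, then $N=1$ and $B(t)$ is relatively compact, so $(ii)$ only asks that $A_0(t)$ be
self-adjoint. We speak of the \emph{basic case} if
\[
\alpha=1,\qquad A_0(t)\equiv A_-,\qquad \vk=|A_-|+I,\qquad B_-=0,
\]
and then we write $A_+=A_-+B_+$. Paths satisfying \eqref{1.1} belong to the basic case. In
particular, so do those of \cite{GLMST}, with $n=1$.

On $\cD=W^{1,2}(\R;\cH)\cap L^2(\R;\cH_1)$ define $\bD(s)=(d/dt)+A_s(t)$. By Lemma~\ref{l3.2}
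this operator is closed, and its adjoint is $-(d/dt)+A_s(t)$ on $\cD$. Put
\[
\bH_1(s)=\bD(s)^*\bD(s),\qquad \bH_2(s)=\bD(s)\bD(s)^*.
\]
For $f\in C_0^\infty(\R)$ define $f^\sharp\in C_0^\infty(\R)$ by
\[
f^\sharp(\nu)=\frac1\pi\int_\R f'(\nu^2+\tau^2)\,d\tau .
\]

\begin{theorem}\label{t1}
Assume Hypothesis~\ref{h}.\\
$(i)$ For $f\in C_0^\infty(\R)$ and $s\in[0,1]$,
\begin{equation}\label{2.1}
\tr\ds^n\big[f(\bH_2(s))-f(\bH_1(s))\big]
=\sum_\pm\pm\tr\big(B_\pm\,\ds^{n-1}f^\sharp(A_{s,\pm})\big).
\end{equation}
All three operators are trace class, with trace norms bounded in $s$.\\
$(ii)$ If $\alpha=1$ and $z\in\C\setminus[0,\infty)$, then
\begin{equation}\label{2.2}
\tr\Rem_n\big[(\bH_2(s)-z)^{-1}-(\bH_1(s)-z)^{-1}\big]
=\frac1{2z}\sum_\pm\pm\tr\Rem_n\big[g_z(A_{s,\pm})\big],
\end{equation}
and all three remainders are trace class.
\end{theorem}

Next we introduce the spectral shift functions of the asymptotes. For $h\in C_0^\infty(\R)$ put
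\begin{equation}\label{2.3}
\langle\xi_n^\pm,h\rangle=\int_0^1\frac{(1-s)^{n-1}}{(n-1)!}
\tr\big(B_\pm\,\ds^{n-1}h(A_{s,\pm})\big)\,ds .
\end{equation}
For $n=1$ this is the formula of Birman and Solomyak \cite{BS} for Krein's function.

\begin{proposition}\label{p2}
Assume Hypothesis~\ref{h}. Then \eqref{2.3} defines distributions $\xi_n^\pm$, and the following
hold for $h\in C_0^\infty(\R)$.\\
$(i)$ $\Rem_n[h(A_{s,\pm})]$ is trace class, with trace $\langle\xi_n^\pm,h'\rangle$.\\
$(ii)$ There are $\eta_n^\pm\in L^1_{\rm loc}(\R)$, unique up to polynomials of degree at most
$n-2$, such that $\langle\xi_n^\pm,h\rangle=\int_\R h^{(n-1)}\eta_n^\pm\,d\nu$.\\
$(iii)$ If $\alpha=1$, then $\xi_n^\pm=\pi^{-1}\lim_{\e\downarrow0}\Im F_\pm(\cdot+i\e)$ as
distributions. Here
\[
F_\pm(\zeta)=\ln{\det}_n\big(I+B_\pm(A_{0,\pm}-\zeta)^{-1}\big),
\]
with the branch that tends to zero at infinity along the imaginary axis.
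\end{proposition}

Thus $\eta_n^\pm$ are spectral shift functions of order $n$ in the sense of \cite{Ko,PSS}. The
Taylor remainders determine them only up to polynomials of degree at most $n-1$. Formula
\eqref{2.3} fixes the coefficient of $\nu^{n-1}$, which is the one that carries the index. The
existence of such functions for $\alpha=1$ is known \cite{NS,CNP}. We give a proof because we
need general $\alpha$ and this normalization.

\begin{theorem}\label{t2}
Assume Hypothesis~\ref{h}. There is a unique $\eta_n^{\bH}\in L^1_{\rm loc}(\R)$ that vanishes on
$(-\infty,0)$ and satisfies
\begin{equation}\label{2.4}
\tr\Rem_n\big[f(\bH_2(s))-f(\bH_1(s))\big]=\int_\R f^{(n)}(\lambda)\,\eta_n^{\bH}(\lambda)\,d\lambda,
\qquad f\in C_0^\infty(\R).
\end{equation}
For a.e.\ $\lambda>0$ it is given by the absolutely convergent integral
\begin{equation}\label{2.5}
\eta_n^{\bH}(\lambda)=\frac{(2\lambda^{1/2})^{n-1}}{\pi}\int_{-\lambda^{1/2}}^{\lambda^{1/2}}
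T_{n-1}\big(\nu\lambda^{-1/2}\big)\,
\frac{\eta_n^+(\nu)-\eta_n^-(\nu)}{(\lambda-\nu^2)^{1/2}}\,d\nu ,
\end{equation}
where $T_l(\cos\vartheta)=\cos(l\vartheta)$.
\end{theorem}

By orthogonality of the Chebyshev polynomials, the remaining ambiguity in $\eta_n^\pm$ does not
affect \eqref{2.5}.

\begin{theorem}\label{t3}
Assume Hypothesis~\ref{h}.\\
$(i)$ Suppose that $A_{0,\pm}$ and $A_{1,\pm}$ are boundedly invertible and that $\bD(0)$ and
$\bD(1)$ are Fredholm. Then $\xi_n^\pm$ are constant near $0$, and
\[
\ind(\bD(1))-\ind(\bD(0))=\xi_n^+(0)-\xi_n^-(0).
\]
If $c$ denotes this number, then $\eta_n^{\bH}(\lambda)=c\,(-\lambda)^{n-1}/(n-1)!$ for a.e.\
small $\lambda>0$.\\
$(ii)$ In the basic case, suppose that $A_\pm$ are boundedly invertible. Then $\bD=\bD(1)$ is
Fredholm, and \eqref{1.7} holds with $\eta_n=\eta_n^+$.\\
$(iii)$ In the basic case, suppose that $\pi^{-1}\Im F_+(\zeta)$ has a finite limit $\theta_0$ as
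$\zeta\to0$ nontangentially in the upper half-plane. Then
\[
\lim_{z\uparrow0}\,z\tr\Rem_n\big[(\bH_2(s)-z)^{-1}-(\bH_1(s)-z)^{-1}\big]=\theta_0 .
\]
\end{theorem}

\begin{remark}
Expanding along the segment from $\bH_1$ to $\bH_2$, instead of in the coupling constant, would
not give a formula in terms of the asymptotes. Take $\cH=\C$ and $0\ne B\in C_0^\infty(\R)$. Put
$R_j=(\bH_j+1)^{-1}$ and $W=\bH_2-\bH_1=2B'$. The second-order remainder along the segment is
$R_1WR_2WR_1$, which has positive trace although $A_+=A_-$.
\end{remark}

\section{The Relative Schatten Class Setting}\label{s3}

Hypothesis~\ref{h} is assumed from now on. We write $P_L$ for the spectral projection of $\vk$ for
$[1,L]$, and $\Sigma=\{\zeta:|\zeta|\ge1,\ |\Im\zeta|\ge|\zeta|/2\}$. We fix an integer $M\ge N$.
For a self-adjoint $Z$, iteration of the resolvent identity gives
\begin{equation}\label{3.1}
\begin{split}
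(Z-\zeta)^{-1}={}&\sum_{j=0}^{2M-1}(\zeta-\zeta_0)^j(Z-\zeta_0)^{-j-1}\\
&+(\zeta-\zeta_0)^{2M}(Z-\zeta_0)^{-M}(Z-\zeta)^{-1}(Z-\zeta_0)^{-M}.
\end{split}
\end{equation}

\subsection{Consequences of the hypothesis}

\begin{lemma}\label{l3.1}
$(i)$ If $X\in\cX$ and $\gamma\in[1-N,N]$, then $\|\vk^{\gamma-1}X\vk^{-\gamma}\|\le\|X\|_{\cX}$.
If $X\in\cY$ and $\gamma\in[\alpha-N,N]$, then $\|\vk^{\gamma-\alpha}X\vk^{-\gamma}\|_n\le[X]$.
Moreover, $[X-P_LXP_L]\to0$ as $L\to\infty$ for $X\in\cY$.\\
$(ii)$ Let $Z=A_s(t)$ or $Z=\tau\sigma_2+\sigma_1A_s(t)$, with $\tau\in\R$. Let $\theta\in[0,1]$
and $\gamma,\gamma+\theta\in[-N,N]$. Uniformly in $s,t,\tau$, the norm of
$(Z-\zeta)^{-1}:\cH_\gamma\to\cH_{\gamma+\theta}$ is $O(|\zeta|^{\theta-1})$ for $\zeta\in\Sigma$,
and $O(|\Im\zeta|^{-1})$ for $\zeta$ in a bounded subset of $\C\setminus\R$.
\end{lemma}

\begin{proof}
$(i)$ The bounds hold for $\gamma=N$ by definition, and at the other endpoint by taking adjoints.
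The three lines theorem gives the rest. The convergence follows from $P_L\to I$ strongly.

$(ii)$ Fix $X=A_s(t)$. By interpolation and duality, $\cH_\gamma$ coincides with the scale of
$|X|+I$ for $|\gamma|\le N$. So the bound on $\Sigma$ follows from the spectral theorem. By a
Neumann series it persists in a neighborhood of $X$ in $\cX$. It is uniform because the set of all
$A_s(t)$ is compact in $\cX$. The second bound follows from \eqref{3.1} with $\zeta_0=i$, since the
last term there maps $\cH_{-N}$ to $\cH_N$.
\end{proof}

In $L^2(\R;\cH)\otimes\C^2$ we consider
\[
\bQ=\sigma_2p+\sigma_1A_s(t)\ \text{ on }\cD\otimes\C^2,\qquad \bV=\sigma_1B(t),\qquad
\bG(\zeta)=(\bQ-\zeta)^{-1}.
\]
We call $L^2(\R;\cH_\gamma)\otimes\C^2$ \emph{level} $\gamma$. With $\Lambda=(p^2+\vk^2)^{1/2}$, put
\[
\langle\Gamma\rangle=\sup_{-N\le\gamma\le N-1}\max\big(\|\Lambda\vk^\gamma\Gamma\vk^{-\gamma}\|,\
\|\Lambda\vk^\gamma\Gamma^*\vk^{-\gamma}\|\big).
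\]
An operator with $\langle\Gamma\rangle<\infty$ can raise any level in $[-N,N-1]$ by any amount in
$[0,1]$.

In this section and the next, $\zeta$ ranges over a bounded subset of $\C\setminus\R$. All
statements hold, with the same constants, for the given paths and for the \emph{frozen} paths
$t\mapsto(A_0(t_0),B(t_0))$, $t_0\in[-\infty,\infty]$.

\begin{lemma}\label{l3.2}
The operator $\bQ$ is self-adjoint, and $\langle\bG(\zeta)\rangle=O(|\Im\zeta|^{-1})$. There is
$c>0$ such that, for $\e=c|\Im\zeta|$, $k\in\Z$, $w(t)=e^{-\e|t-k|}$, and $0\le j\le n+1$,
\begin{equation}\label{3.2}
\bG(\zeta)w^j=w^j\bG_j(\zeta),\qquad \langle\bG_j(\zeta)\rangle=O(|\Im\zeta|^{-1}).
\end{equation}
These bounds are uniform in $s$ and $k$.
\end{lemma}

\begin{proof}
Choose a real $\rho\in C_0^\infty(-1,1)$ with $\sum_{j}\rho(t-j)^2=1$, and put
$\rho_j(t)=\rho(t/\ell-j)$. Let $\Gamma_j$ be the resolvent at $iy$, $|y|\ge1$, of the operator
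frozen at $j\ell$, and put $\Pi=\sum_j\rho_j\Gamma_j\rho_j$. Then
\[
(\bQ-iy)\Pi=I+\sum_j\big[-i\sigma_2\rho_j'+\rho_j\sigma_1(A_s(t)-A_s(j\ell))\big]\Gamma_j\rho_j .
\]
The supports of the $\rho_j$ have bounded overlap. By the Fourier transform and
Lemma~\ref{l3.1}, the last sum has norm at most
\[
C(\ell|y|)^{-1}+C\sup_{|t-t'|\le\ell}\|A_s(t)-A_s(t')\|_{\cX}
\]
on each level in $[0,N-1]$. This is at most $1/2$ if we first take $\ell$ small and then $|y|$
large.

Since $\Pi$ maps level $0$ into $\cD\otimes\C^2$, the symmetric operator $\bQ$ is self-adjoint.
Also, $\bG(iy)$ maps level $N-1$ to level $N$. By duality and interpolation it raises every level
in $[-N,N-1]$ by one. By \eqref{3.1} so does $\bG(\zeta)$, with norm $O(|\Im\zeta|^{-1})$. The
identity $\sigma_2p\bG=I+(\zeta-\sigma_1A_s)\bG$ now gives the bound on $\langle\bG\rangle$.

Finally, $(\bQ-\zeta)w^j=w^j(\bQ-\zeta-ij\sigma_2w'/w)$ and $|w'/w|\le\e$. So \eqref{3.2} follows
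from a Neumann series.
\end{proof}

Consequently $\bQ^2=\bH_1(s)\oplus\bH_2(s)$, and $\bG$ is smooth in $s$ in operator norm, with
$\ds\bG=-\bG\bV\bG$.

\subsection{Long-range perturbations and optimality of the order}
In both examples $A_0(t)\equiv A_-$ and $B(t)=\beta(t)B_+$, where $\beta$ is continuous and
increases from $0$ to $1$.

\begin{example}\label{e3.3}
Let $A_-$ be the free Dirac operator on $\R^d$, massive or massless, and let
$\vk=(I-\Delta)^{1/2}$. Recall that $u(x)v(-i\nabla)\in\cB_n$ if $u,v\in L^n(\R^d)$ and $n\ge2$
\cite[Theorem~4.1]{Si}. Hence Hypothesis~\ref{h} holds with $\alpha=1$ for every Hermitian matrix
potential $B_+\in L^n(\R^d)$ with $n>d$.

Next let $B_+$ be a formally symmetric differential operator of order at most one. Assume that its
coefficients and all their derivatives are $O((1+|x|)^{-\varrho})$ for some $\varrho>0$, and that
$A_-+sB_+$ is elliptic for $s\in[0,1]$. Then $\vk^{N-\alpha}B_+\vk^{-N}$ is the product of
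$(1+|x|^2)^{-\varrho/2}\vk^{1-\alpha}$ and a bounded pseudodifferential operator. So
Hypothesis~\ref{h} holds for every $n\ge2$ with $n>d/\varrho$ and every integer $\alpha>1+d/n$.
\end{example}

\begin{example}\label{e3.4}
Let $\cH=\ell^2$, $A_-=aI$, and $B_+=\operatorname{diag}(b_j)$ with $b_j\to0$. Choose $a\in\R$ so
that no derivative of $g_{-1}$ vanishes at $a$. For $l\ge1$, the operator
$\Rem_l[(\bH_2(s)+1)^{-1}-(\bH_1(s)+1)^{-1}]$ is an orthogonal sum. By the scalar case of
\eqref{2.2}, its $j$th summand has trace
\[
-\frac{g_{-1}^{(l)}(a)}{2\,l!}\,b_j^{\,l}\,(1+o(1)).
\]
Together with Theorem~\ref{t1}, this shows that the remainder is trace class if and only if
$B_+\in\cB_l$. Thus the order in \eqref{2.2} cannot be lowered. If $B_+$ lies in no Schatten class,
then no order suffices.
\end{example}

\section{Trace Norm Estimates for the Left-Hand Side}\label{s4}

In this section $C$ denotes constants that are independent of $s$ and $k$ and grow at most like a
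power of $|\Im\zeta|^{-1}$. The first lemma is an operator-valued form of the
Kato--Seiler--Simon inequality.

\begin{lemma}\label{l4.1}
Let $q\ge2$, and let $K(\cdot)$ be a bounded, weakly measurable operator function. Then
\[
\big\|K\vk^{1-1/q}\Lambda^{-1}\big\|_q^q\le c_q\int_\R\|K(t)\|_q^q\,dt .
\]
\end{lemma}

\begin{proof}
Put $\psi(\tau,x)=x^{1-1/q}(\tau^2+x^2)^{-1/2}$. By the Araki--Lieb--Thirring inequality
\cite{Ar}, $\|XY\|_q^q\le\||X|^{q/2}Y^{q/2}\|_2^2$ for $Y\ge0$. So the left-hand side is at most
\[
\frac1{2\pi}\iint\tr\big(|K(t)|^{q/2}\psi(\tau,\vk)^q|K(t)|^{q/2}\big)\,d\tau\,dt .
\]
Finally, $\int\psi(\tau,x)^q\,d\tau$ is finite and independent of $x$.
\end{proof}

Consider letters $\Gamma_i$ with $\langle\Gamma_i\rangle<\infty$ and letters
$V_i=\sigma_1X_i(t)$, where $X_i:\R\to\cY$ is bounded and continuous. A \emph{word} is a product of
such letters in which every $V_i$ has a letter of the first kind on each side. Put
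\[
\{V_i\}=\Big(\int_\R[X_i(t)]^n\,dt\Big)^{1/n}.
\]

\begin{lemma}\label{l4.2}
Let $W$ be a word in which all $\{V_i\}$ are finite.\\
$(i)$ If $W$ has $n$ letters $V_i$ and at least $n+N$ letters $\Gamma_i$, then
$\|W\|_1\le C\prod\langle\Gamma_i\rangle\prod\{V_i\}$.\\
$(ii)$ Suppose that $W$ has $l<n$ letters $V_i$. Let $K$ be as in Lemma~\ref{l4.1}, with
$\int\|K(t)\|_{2n}^{2n}\,dt<\infty$ and $K=KP_L$ for some $L$. Then $KW\in\cB_{2n/(2l+1)}$.
\end{lemma}

\begin{proof}
Let $n\ge2$ and $\delta=N/n=\alpha-1+1/n$. For $\gamma\in[\delta-N,N-1]$ write
\[
\vk^{\gamma-\delta}V\Gamma\vk^{-\gamma}
=\big(\vk^{\gamma-\delta}V\vk^{-\gamma-1+1/n}\big)\big(\vk^{1-1/n}\Lambda^{-1}\big)
\big(\Lambda\vk^\gamma\Gamma\vk^{-\gamma}\big).
\]
By Lemmas~\ref{l3.1}\,$(i)$ and~\ref{l4.1}, the block $V\Gamma$ maps level $\gamma$ to level
$\gamma-\delta$ with $\cB_n$-norm at most $C\{V\}\langle\Gamma\rangle$.

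In $(i)$, the word consists of a leftmost letter, $n$ such blocks, and at least $N-1$ further
letters $\Gamma_i$. Start on the right at level $0$, and let these further letters raise the level
by $N-1$ in total. The blocks lower it by $N$ in total. Hence all levels met lie in $[-N,N-1]$,
every block starts at a level of at least $\delta-N$, and we arrive at level $-1$. The leftmost
letter brings us back to level $0$. H\"older's inequality gives $(i)$.

If $n=1$, then $N=\alpha$. For $\gamma\in[0,N-1]$ and $\gamma'=N-1-\gamma$, write
$\vk^{-\gamma'}\Gamma_1V\Gamma_2\vk^{-\gamma}$ as
\[
\big(\Lambda\vk^{\gamma'}\Gamma_1^*\vk^{-\gamma'}\big)^*\,\Lambda^{-1}\vk^{1/2}\,
\big(\vk^{\gamma+1/2-\alpha}V\vk^{-\gamma-1/2}\big)\,\vk^{1/2}\Lambda^{-1}\,
\big(\Lambda\vk^\gamma\Gamma_2\vk^{-\gamma}\big).
\]
The middle factor is a product of two square integrable $\cB_2$-valued functions. By
Lemma~\ref{l4.1}, $\Gamma_1V\Gamma_2$ is trace class from level $\gamma$ to level $\gamma-(N-1)$.
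The other letters make up for this loss.

In $(ii)$, use the blocks as before and let the further letters keep the level fixed. We arrive at
level $-lN/n$ with an operator in $\cB_{n/l}$. If $\Gamma$ is the leftmost letter, then $K\Gamma$
is in $\cB_{2n}$ from that level to level $0$, by Lemma~\ref{l4.1} and $K=KP_L$.
\end{proof}

\begin{lemma}\label{l4.3}
Let $W$ be a word in the letters $\bG(\pm\zeta)$ and $\bV$.\\
$(i)$ Suppose that $W$ has $n$ letters $\bV$ and at least $n+N$ resolvents. Then
$\|W\chi_k\|_1\le C$. If $W^{t_0}$ is the same word for the paths frozen at $t_0$, then
\begin{equation}\label{4.1}
\|(W-W^{t_0})\chi_k\|_1\le C\sup_te^{-\e|t-k|/2}
\big(\|A_0(t)-A_0(t_0)\|_{\cX}+\|B(t)-B(t_0)\|_{\cY}\big).
\end{equation}
If $W_L$ arises from $W$ by replacing one letter $\bV$ with $P_L\bV P_L$, then
$W_L\chi_k\to W\chi_k$ in $\cB_1$.\\
$(ii)$ Suppose that $W$ has $l<n$ letters $\bV$. If $K=KP_L$ is weakly measurable and bounded in
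$\cB_{2n}$, then $KW\chi_k\in\cB_{2n/(2l+1)}$.
\end{lemma}

\begin{proof}
It suffices to estimate $Ww^{n+1}$, with $w$ as in \eqref{3.2}. Move the weight to the left by
\eqref{3.2}, leaving one factor $w$ at each $\bV$ and at $K$. Since $\{w\bV\}\le C$,
Lemma~\ref{l4.2} gives the first bound in $(i)$, and also $(ii)$. The convergence of $W_L$ follows
in the same way, because $\{w(\bV-P_L\bV P_L)\}\to0$ by dominated convergence.

For \eqref{4.1}, change one letter at a time. The change of a letter $\bV$ contributes
$\{w(\bV-\bV^{t_0})\}$, which is bounded by the right-hand side of \eqref{4.1}. For a resolvent,
use the spare factor $w$ in
\[
(\bG-\bG^{t_0})w^j=w^{j-1}\,\bG_{j-1}\,\sigma_1w\,(A_s(t_0)-A_s(t))\,\bG_j^{t_0}.
\]
The $\langle\cdot\rangle$-norm of the operator following $w^{j-1}$ is again bounded by the
right-hand side of \eqref{4.1}.
\end{proof}

By taking adjoints, the same statements hold with $\chi_k$ on the left. For $z=\zeta^2$ put
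\[
\bR=(\bQ^2-z)^{-1}=\bG(\zeta)\bG(-\zeta).
\]
Fix an integer $m$ with $2m\ge N+1$. If $\alpha=1$, we take $m=1$.

\begin{proposition}\label{p4.4}
The operator $\Delta=\ds^n[(\bH_1(s)-z)^{-m}-(\bH_2(s)-z)^{-m}]$ is trace class, and
$\|\Delta\|_1\le C$.
\end{proposition}

\begin{proof}
The operator $\ds^n\bR^m$ is a finite linear combination of words with $n$ letters $\bV$ and
$n+2m$ resolvents, and $\Delta$ is the difference of its diagonal blocks. For frozen paths
$\bH_1(s)=\bH_2(s)$, so that this difference vanishes. Hence \eqref{4.1} with $t_0=k$ gives
\[
\|\Delta\chi_k\|_1\le C\sum_{j\in\Z}e^{-\e|j-k|/2}o_j .
\]
Now sum over $k$.
\end{proof}

\section{The Right-Hand Side and Multiple Operator Integrals}\label{s5}

Fix one of the two asymptotes and drop the sign $\pm$. Thus $A_s=A_0+sB$, and we write
$R(\zeta)=(A_s-\zeta)^{-1}$. Words in the letters $R(\cdot)$ and $B$ are defined as before, and
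levels now refer to the spaces $\cH_\gamma$.

\begin{lemma}\label{l5.1}
Let $W$ be a word with $l\le n$ letters $B$ and $l+r$ resolvents, where $r\ge N$. Then
$\vk^{N-l(\alpha-1)}W\in\cB_{n/l}$. In particular, $\vk^\alpha W\in\cB_{n/l}$ if $l<n$, and
$W\in\cB_1$ if $l=n$.

These norms are bounded in $s$. For bounded spectral parameters $\zeta_j$ they grow at most like a
power of $\max_j|\Im\zeta_j|^{-1}$. They are $O(|\zeta|^{N-r})$ if all parameters equal $\pm\zeta$
with $\zeta\in\Sigma$.
\end{lemma}

\begin{proof}
Start on the right at level $0$. Let each resolvent immediately to the left of a $B$ raise the
level by one. Let the other $r$ resolvents raise it by $N$ in total, the rightmost of them by one.
Each $B$ lowers the level by $\alpha$, and it starts at a level in
$[1-(l-1)(\alpha-1),N]\subset[\alpha-N,N]$. Now apply Lemma~\ref{l3.1} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{l5.2}
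Let $\Phi_1,\Phi_2$ be nonempty products of resolvents of $A_s$, with at least $N+1$ factors in
total. Then
\[
\tr\ds^{n-1}[\Phi_1B\Phi_2]=\tr\big(B\,\ds^{n-1}[\Phi_1\Phi_2]\big).
\]
Consequently, if $\psi(A_s)$ is a product of at least $N$ resolvents, then
\begin{equation}\label{5.1}
\tr\ds^n\psi(A_s)=\tr\big(B\,\ds^{n-1}\psi'(A_s)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $B_L=P_LBP_L$. For $a+b=n-1$, both $(\ds^a\Phi_1)B_L(\ds^b\Phi_2)$ and
$B_L(\ds^b\Phi_2)(\ds^a\Phi_1)$ are trace class, by the proof of Lemma~\ref{l5.1}. So they have
the same trace \cite[Corollary~3.8]{Si}. Since $[B-B_L]\to0$, we may let $L\to\infty$. Leibniz's
rule gives the first formula. Applying it to each term of $\ds\psi(A_s)$ gives \eqref{5.1}.
\end{proof}

We use the following theorem of Potapov, Skripka, and Sukochev \cite[Theorem~5.3 and
Remark~5.4]{PSS}. Let $1<q_1,\dots,q_j<\infty$ and $q^{-1}=\sum q_i^{-1}<1$. For
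$h\in C_0^\infty(\R)$, the multiple operator integral whose symbol is the $j$th divided difference
of $h$ satisfies
\begin{equation}\label{5.2}
\Big\|\int_\C\bar\partial\tilde h(\zeta)\,R(\zeta)W_1R(\zeta)\cdots W_jR(\zeta)\,d^2\zeta\Big\|_q
\le c\,\|h^{(j)}\|_\infty\prod_{i=1}^j\|W_i\|_{q_i},
\end{equation}
where $c$ depends only on the exponents. The reduction to \eqref{5.2} in the next lemma is a form
of the change of variables in \cite{NS}; for Hilbert scales see \cite{Fu}.

\begin{lemma}\label{l5.3}
Let $J$ be a bounded open interval and $0\le l\le n-1$. Then
\[
\|\vk^\alpha\ds^lh(A_s)\|_{n/l}\le C_J\|h\|_{C^l},\qquad h\in C_0^\infty(J),\ s\in[0,1].
\]
\end{lemma}

\begin{proof}
By \eqref{HS}, $\ds^lh(A_s)$ is a constant multiple of
$\int\bar\partial\tilde h(\zeta)R(\zeta)(BR(\zeta))^l\,d^2\zeta$. Expand each resolvent by
\eqref{3.1} with $\zeta_0=i$. The terms that are polynomial in $\zeta$ integrate to zero. Each
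other term has the form
\[
W_0\Big(\int_\C\bar\partial\big[(\zeta-i)^a\tilde h(\zeta)\big]\,R(\zeta)W_1R(\zeta)\cdots
W_jR(\zeta)\,d^2\zeta\Big)W_{j+1},\qquad 0\le j\le l .
\]
Here $W_b$ is a word in $R(i)$ and $B$, with $l_b$ letters $B$ and at least $l_b+M$ resolvents.
Moreover, $\sum l_b=l$ and $l_1,\dots,l_j\ge1$. By Lemma~\ref{l5.1},
$\vk^\alpha W_b\in\cB_{n/l_b}$. Since $l<n$, we can apply \eqref{5.2} if $j\ge1$. If $j=0$, we
use the spectral theorem. H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
Since $B\vk^{-\alpha}\in\cB_n$, Lemma~\ref{l5.3} shows that $\xi_n$ is a distribution.

$(i)$ Apply \eqref{HS} to $(\nu-i)^Mh(\nu)$. This writes $h$ as a superposition of the functions
$(\nu-i)^{-M}(\nu-\zeta)^{-1}$. By Lemma~\ref{l5.1}, $\ds^nh(A_s)$ is bounded in $\cB_1$, and
\eqref{5.1} extends to $\psi=h$. Now use \eqref{1.4}.

$(ii)$ It suffices to work on a bounded open interval $J$, since local solutions can be matched by
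adding polynomials. Let $n\ge2$. For $K\in\cB_n$ put
\[
u_K(h)=\int_0^1\frac{(1-s)^{n-1}}{(n-1)!}\tr\big(K\vk^\alpha\ds^{n-1}h(A_s)\big)\,ds,
\qquad h\in C_0^\infty(J).
\]
By Lemma~\ref{l5.3} and the Hahn--Banach theorem, $u_K(h)=\int_Jh^{(n-1)}\,d\mu_K$ for a measure
$\mu_K$ of total variation at most $C\|K\|_n$.

Suppose that $K=KP_L$ has finite rank. One integration by parts in $s$ and Lemma~\ref{l5.3} with
$l=n-2$ give
\[
|u_K(h)|\le C_K\|h\|_{C^{n-2}}\le C_K'\|h^{(n-1)}\|_{L^1}.
\]
So $u_K$ is also represented by a bounded function. That function differs from $\mu_K$ by a
polynomial, and hence $\mu_K$ is absolutely continuous. Now write $B\vk^{-\alpha}=\sum K_j$ with
such $K_j$ and $\sum\|K_j\|_n<\infty$. Then $\sum\mu_{K_j}$ converges in $L^1(J)$ to the required
function.

Let $n=1$. Choose a smooth $\omega$ that equals $0$ to the left of $J$ and $2\pi$ to the right of
$J$, with $\omega'>0$ on $J$. By $(i)$, $e^{i\omega(A_1)}-e^{i\omega(A_0)}\in\cB_1$. Every
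$h\in C_0^\infty(J)$ is a smooth function of $e^{i\omega}$. Krein's trace formula for unitary
operators with trace class difference \cite[Ch.~8]{Ya} therefore gives $\xi\in L^1_{\rm loc}(J)$
with $\tr(h(A_1)-h(A_0))=\int h'\xi$ for these $h$. By $(i)$, $\xi_1-\xi$ is constant on $J$.

$(iii)$ Put $K=B(A_0-\zeta)^{-1}$. The function $s\mapsto\ln{\det}_n(I+sK)$ vanishes to order $n$
at $s=0$. By the product formula for ${\det}_n$ and Lidskii's theorem, its $n$th derivative is
\[
(-1)^{n-1}(n-1)!\,\tr\big((BR(\zeta))^n\big)=\tr\big(B\,\ds^{n-1}R(\zeta)\big).
\]
By Lemma~\ref{l5.1}, the right-hand side of \eqref{2.3} makes sense for products of resolvents,
and we keep the same notation for it. Taylor's formula gives
\begin{equation}\label{5.3}
F(\zeta)=\big\langle\xi_n,(\cdot-\zeta)^{-1}\big\rangle .
\end{equation}
The operators $\vk R(\zeta)$ are bounded on $\Sigma$, and their adjoints tend to zero strongly at
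infinity. So $\|BR(\zeta)\|_n\to0$, and $F(\zeta)\to0$ as $\zeta\to\infty$ in $\Sigma$. In
particular, \eqref{5.3} is the stated branch. Also $F(\bar\zeta)=\overline{F(\zeta)}$. By
\eqref{HS} and Green's formula,
\[
\langle\xi_n,h\rangle=\frac1\pi\int_\C\bar\partial\tilde h\,F\,d^2\zeta
=\frac1\pi\lim_{\e\downarrow0}\int_\R h(\nu)\Im F(\nu+i\e)\,d\nu.\qedhere
\]
\end{proof}

\section{Proof of the Trace Formula}\label{s6}

For $z\in\C\setminus[0,\infty)$ and $\tau\in\R$ put $\zeta_\tau=i(\tau^2-z)^{1/2}$ and
\[
r_\tau(\nu)=(\nu^2+\tau^2-z)^{-1}=(\nu-\zeta_\tau)^{-1}(\nu+\zeta_\tau)^{-1}.
\]
Then $|\Im\zeta_\tau|\ge|\Im\zeta_0|$, and $\zeta_\tau\in\Sigma$ for large $|\tau|$. We also need
a formula for Fourier multipliers. If $S\in L^1(\R;\cB_1)$, and $a,b$ are real, bounded, and
compactly supported, then
\begin{equation}\label{6.1}
a\,S(p)\,b=\frac1{2\pi}\int_\R\big[(be^{i\tau t},\,\cdot\,)_{L^2(\R)}\,ae^{i\tau t}\big]\otimes S(\tau)\,d\tau ,
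\end{equation}
as a Bochner integral in $\cB_1$.

\begin{proposition}\label{p6.1}
The operator $\Delta$ of Proposition~\ref{p4.4} satisfies
\begin{equation}\label{6.2}
\tr\Delta=\frac m\pi\sum_\pm\pm\int_\R\tr\big(B_\pm\,\ds^{n-1}r_\tau(A_{s,\pm})^{m+1}\big)\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a local identity.} Let $\varphi\in C_0^\infty(\R)$. Since $\sigma_3$ anticommutes
with $\bQ$,
\begin{equation}\label{6.3}
\bQ\,\sigma_3\varphi+\sigma_3\varphi\,\bQ=\sigma_1\varphi'\qquad\text{on }\dom(\bQ).
\end{equation}
From $\bG(\pm\zeta)=(\bQ\pm\zeta)\bR$ we obtain $\bQ\bR=(\bG(\zeta)+\bG(-\zeta))/2$ and
\begin{equation}\label{6.4}
\ds\bR^m=-\sum_{j=1}^m\big(\bQ\bR^j\,\bV\,\bR^{m+1-j}+\bR^j\,\bV\,\bQ\bR^{m+1-j}\big).
\end{equation}
We claim that
\begin{equation}\label{6.5}
\tr(\varphi\Delta)=\tr(\sigma_3\varphi\,\ds^n\bR^m)=-\tr(\sigma_1\varphi'\bZ),\qquad
\bZ=\sum_{j=1}^m\ds^{n-1}\big[\bR^j\bV\bR^{m+1-j}\big].
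\end{equation}
All these operators are trace class by Lemma~\ref{l4.3}, and the first equality is clear.

For the second, put $B_L(t)=P_LB(t)P_L$ and factor $P_L\bV P_L=K_1K_2$, where
\[
K_2=|B_L|^{1/2},\qquad K_1=\sigma_1\operatorname{sign}(B_L)|B_L|^{1/2}.
\]
Let $Y$ be $\sigma_3\varphi$ or $\sigma_1\varphi'$, and let $\chi$ be the indicator of a compact
interval containing the support of $\varphi$. Let each of $\Phi_1,\Phi_2$ be of the form $\bR^j$ or
$\bQ\bR^j$ with $j\ge1$. If $a+b=n-1$, Lemma~\ref{l4.3}\,$(ii)$ shows that
\[
Y(\ds^a\Phi_1)K_1\in\cB_{2n/(2a+1)},\qquad K_2(\ds^b\Phi_2)\chi\in\cB_{2n/(2b+1)}.
\]
These exponents are conjugate. So cyclicity of the trace and Leibniz's rule give
\begin{equation}\label{6.6}
\tr\big(Y\,\ds^{n-1}[\Phi_1K_1K_2\Phi_2]\big)=\tr\big(K_2\,\ds^{n-1}[\Phi_2Y\Phi_1]\,K_1\big).
\end{equation}
Write $l=m+1-j$. Using \eqref{6.6}, then \eqref{6.3}, and then \eqref{6.6} again, we find
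\begin{align*}
&\tr\big(\sigma_3\varphi\,\ds^{n-1}[\bQ\bR^jK_1K_2\bR^l+\bR^jK_1K_2\bQ\bR^l]\big)\\
&\qquad=\tr\big(K_2\,\ds^{n-1}[\bR^l\sigma_1\varphi'\bR^j]\,K_1\big)
=\tr\big(\sigma_1\varphi'\,\ds^{n-1}[\bR^jK_1K_2\bR^l]\big).
\end{align*}
By Lemma~\ref{l4.3}\,$(i)$ we may let $L\to\infty$ in the first and last expressions. Summing over
$j$ and using \eqref{6.4} proves \eqref{6.5}.

\emph{Step 2: the boundary terms.} Fix a real $\rho\in C_0^\infty(0,1)$ with $\int\rho=1$. Choose
$\varphi$ with $\varphi'(t)=\rho(t+k)-\rho(t-k)$, and let $k\to\infty$. The left-hand side of
\eqref{6.5} tends to $\tr\Delta$, by Proposition~\ref{p4.4}. Let $\bZ^\pm$ be the operator $\bZ$
for the paths frozen at $\pm\infty$. By \eqref{4.1}, $\|\chi_{\pm k}(\bZ-\bZ^\pm)\|_1\to0$. Since
$\bZ^\pm$ commute with translations, we conclude that
\[
\tr\Delta=\sum_\pm\pm\tr(\sigma_1\rho\bZ^\pm).
\]
The operator $\sigma_1\bZ^\pm$ is the Fourier multiplier with symbol
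\[
I_{\C^2}\otimes\sum_{j=1}^m\ds^{n-1}\big[r_\tau(A_{s,\pm})^j\,B_\pm\,r_\tau(A_{s,\pm})^{m+1-j}\big].
\]
By Lemma~\ref{l5.1} with $r=2m+1\ge N+2$, the trace norm of this symbol is $O(|\tau|^{-2})$. By
Lemma~\ref{l5.2}, its trace is $2m\tr(B_\pm\ds^{n-1}r_\tau(A_{s,\pm})^{m+1})$. Now \eqref{6.1}
with $a=\rho$ and $b=\chi_0$ gives \eqref{6.2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
$(i)$ Choose $f_1\in C_0^\infty(\R)$ with $f_1^{(m-1)}=f$ on $[-1,\infty)$. Differentiating
\eqref{HS} for $f_1$, we obtain
\begin{gather*}
f(\lambda)=\int_\C\omega(z)(\lambda-z)^{-m}\,d^2z,\quad\lambda\ge0,\\
f^\sharp(\nu)=-\frac m\pi\int_\C\omega(z)\int_\R(\nu^2+\tau^2-z)^{-m-1}\,d\tau\,d^2z ,
\end{gather*}
where $\omega\in C_0^\infty(\C)$ vanishes to infinite order on $\R$. On the support of $\omega$ we
have $|\Im z^{1/2}|\ge c|\Im z|$. So the bounds of Proposition~\ref{p4.4} and Lemma~\ref{l5.1}
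allow us to differentiate under the integrals and to integrate in trace norm. Multiplying
\eqref{6.2} by $-\omega(z)$ and integrating gives $(i)$.

$(ii)$ Here $N=m=1$. By Propositions~\ref{p4.4} and~\ref{p6.1}, the remainder on the left of
\eqref{2.2} is trace class, and
\begin{equation}\label{6.7}
\tr\Rem_n\big[(\bH_2(s)-z)^{-1}-(\bH_1(s)-z)^{-1}\big]
=-\frac1\pi\sum_\pm\pm\int_\R\langle\xi_n^\pm,r_\tau^2\rangle\,d\tau .
\end{equation}
Fix one asymptote and drop the sign. The functions
\[
g_{z,\Omega}(\nu)=\frac1\pi\int_{-\Omega}^\Omega\nu\,r_\tau(\nu)\,d\tau
\]
converge to $g_z$ pointwise and boundedly as $\Omega\to\infty$.

For the frozen paths, $\ds^n\bG(\zeta)$ is a multiple of a word with $n$ letters $\bV$ and $n+1$
resolvents. Hence $(\ds^n\bG)\chi_0\in\cB_1$, and
$\chi_0\,1_{[-\Omega,\Omega]}(p)\,\sigma_1(\ds^n\bG)\,\chi_0$ converges in $\cB_1$, boundedly in
$s$. The symbol of $\bG$ is $(\tau\sigma_2+\sigma_1A_s+\zeta)r_\tau(A_s)$. By \eqref{6.1}, the
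partial trace of this convergent family over $L^2(\R)\otimes\C^2$ is $\ds^ng_{z,\Omega}(A_s)$. So
these derivatives converge in $\cB_1(\cH)$, boundedly in $s$.

Since $g_{z,\Omega}(A_s)\to g_z(A_s)$ strongly for every $s$, Taylor's formula shows that the
Taylor polynomials of degree $n-1$ converge strongly as well. It follows that $g_z(A_s)$ is $n-1$
times differentiable, and that $\Rem_n[g_{z,\Omega}(A_s)]\to\Rem_n[g_z(A_s)]$ in $\cB_1(\cH)$.

Finally, $\nu r_\tau(\nu)$ is the mean of two resolvents, and
$\partial_\nu(\nu r_\tau)=-\partial_\tau(\tau r_\tau)-2zr_\tau^2$. By \eqref{5.1} and \eqref{5.3},
\[
\tr\Rem_n[g_{z,\Omega}(A_s)]=-\frac{\Omega}{\pi\zeta_\Omega}\big(F(\zeta_\Omega)-F(-\zeta_\Omega)\big)
-\frac{2z}\pi\int_{-\Omega}^\Omega\langle\xi_n,r_\tau^2\rangle\,d\tau .
\]
The first term tends to zero. Comparison with \eqref{6.7} gives \eqref{2.2}.
\end{proof}

\section{Pushnitski's Formula of Order $n$ and an Index Computation}\label{s7}

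\begin{proof}[Proof of Theorem~\ref{t2}]
Put $l=n-1$. By \eqref{1.4}, \eqref{2.1}, and Proposition~\ref{p2},
\begin{equation}\label{7.1}
\tr\Rem_n\big[f(\bH_2(s))-f(\bH_1(s))\big]=\langle\xi_n^+-\xi_n^-,f^\sharp\rangle
=\int_\R(f^\sharp)^{(l)}(\eta_n^+-\eta_n^-)\,d\nu .
\end{equation}
Substituting $\lambda=\nu^2+\tau^2$ and integrating by parts $l$ times, we get
\[
f^\sharp(\nu)=\frac1\pi\int_{\nu^2}^\infty\frac{f'(\lambda)\,d\lambda}{(\lambda-\nu^2)^{1/2}}
=\frac{(-2)^l}{\pi(2l-1)!!}\int_0^\infty f^{(n)}(\lambda)(\lambda-\nu^2)_+^{l-1/2}\,d\lambda .
\]
Rodrigues' formula for the Chebyshev polynomials reads
\[
\partial_\nu^l(\lambda-\nu^2)_+^{l-1/2}
=(-1)^l(2l-1)!!\,\lambda^{l/2}\,T_l(\nu\lambda^{-1/2})\,(\lambda-\nu^2)_+^{-1/2}.
\]
It holds on all of $\R$ in the sense of distributions, because the derivatives of lower order
vanish at $\nu=\pm\lambda^{1/2}$. Hence
\[
(f^\sharp)^{(l)}(\nu)=\frac1\pi\int_{\nu^2}^\infty f^{(n)}(\lambda)\,(2\lambda^{1/2})^l\,
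T_l(\nu\lambda^{-1/2})\,\frac{d\lambda}{(\lambda-\nu^2)^{1/2}} .
\]
We have $|T_l|\le1$ on $[-1,1]$ and
$\int_{\nu^2}^{\lambda_0}(\lambda-\nu^2)^{-1/2}\,d\lambda\le2\lambda_0^{1/2}$. By Tonelli's
theorem, \eqref{2.5} converges absolutely for a.e.\ $\lambda$ and is integrable on bounded
intervals. Fubini's theorem in \eqref{7.1} gives \eqref{2.4}. Two functions satisfying \eqref{2.4}
differ by a polynomial, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}\,$(i)$]
Choose $\nu_0>0$ such that $[-\nu_0,\nu_0]$ lies in the resolvent sets of $A_{0,\pm}$ and
$A_{1,\pm}$, and $(0,\nu_0^2]$ lies in those of $\bH_j(0)$ and $\bH_j(1)$, $j=1,2$.

If $h\in C_0^\infty(-\nu_0,\nu_0)$, then $h(A_{s,\pm})=0$ for $s$ near $0$ and for $s=1$. By
Proposition~\ref{p2}\,$(i)$, $\xi_n^\pm$ are therefore constant on $(-\nu_0,\nu_0)$. Put
$c=\xi_n^+(0)-\xi_n^-(0)$.

Let $f\in C_0^\infty(-\infty,\nu_0^2)$. Then $f^\sharp$ is supported in $(-\nu_0,\nu_0)$ and
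$\int f^\sharp\,d\nu=-f(0)$. So \eqref{7.1} equals $-cf(0)$. On the other hand, for $s$ near $0$
and for $s=1$, the operators $f(\bH_j(s))$ have bounded finite rank. In particular, they are smooth
in trace norm near $s=0$. The nonzero eigenvalues of $\bH_1(s)$ and $\bH_2(s)$ agree, with
multiplicities. Hence
\[
\tr\big(f(\bH_2(s))-f(\bH_1(s))\big)=-f(0)\ind(\bD(s))
\]
for these $s$, and this is constant near $s=0$. It follows that $c=\ind(\bD(1))-\ind(\bD(0))$.

Finally, $\int_0^\infty f^{(n)}(\lambda)(-\lambda)^{n-1}\,d\lambda=-(n-1)!\,f(0)$. Together with
\eqref{2.4}, this identifies $\eta_n^{\bH}$ on $(0,\nu_0^2)$.
\end{proof}

\section{Connections with the Spectral Flow and the Witten Index}\label{s8}

In this section we are in the basic case, so that $\xi_n^-=0$.

\begin{proof}[Proof of Theorem~\ref{t3}\,$(ii)$]
By the Fourier transform, $(d/dt)+A_\pm$ are isomorphisms of $\cD$ onto $L^2(\R;\cH)$. In
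particular, $\ind(\bD(0))=0$. Choose smooth $\rho_\pm\ge0$ with $\rho_++\rho_-=1$,
$|\rho_\pm'|\le\e$, and $\rho_\pm=0$ near $\mp\infty$. For $u\in\cD$,
\begin{align*}
\|\Lambda u\|&\le C\sum_\pm\|((d/dt)+A_\pm)\rho_\pm u\|\\
&\le C\Big(2\|\bD u\|+2\e\|u\|+\sum_\pm\|\rho_\pm(B(t)-B_\pm)u\|\Big),
\end{align*}
with $C$ independent of $\e$. The functions $\rho_\pm(t)(B(t)-B_\pm)\vk^{-1}$ are continuous, take
compact values, and vanish at infinity. So they are uniform limits of continuous, compactly
supported functions $K=KP_L$ of bounded rank. By Lemma~\ref{l4.1},
$\rho_\pm(B(t)-B_\pm)\Lambda^{-1}$ is compact. Taking $\e$ small, we see that $\bD$ has closed
range and finite-dimensional kernel. The same argument applies to $\bD^*$, so $\bD$ is Fredholm.

The second line of \eqref{1.7} now follows from part $(i)$, since
$\xi_n^+=(-1)^{n-1}(\eta_n^+)^{(n-1)}$. The function ${\det}_n(I+B_+(A_--\zeta)^{-1})$ is
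holomorphic and nonzero near $0$. So the third line follows from Proposition~\ref{p2}\,$(iii)$.

For the first line, let $h\in C_0^\infty(-\nu_0,\nu_0)$, with $\nu_0$ as above. Then
$h(A_-+sB_+)$ has bounded finite rank and vanishes for $s$ near $0$. Integrating by parts $n-1$
times in \eqref{2.3}, we get
\[
\xi_n^+(0)\int_\R h\,d\nu=\int_0^1\tr\big(B_+h(A_-+sB_+)\big)\,ds
=\int_0^1\sum_jh(\nu_j(s))\,\nu_j'(s)\,ds .
\]
Here $\nu_j(s)$ are the locally analytic branches of the eigenvalues of $A_-+sB_+$ in the spectral
gap \cite[Ch.~VII]{Ka}. The last integral equals $\int h\,d\nu$ times the spectral flow of the
segment $\{A_-+sB_+\}_{s\in[0,1]}$. Among relatively compact perturbations of $A_-$, this segment
is homotopic with fixed endpoints to $\{A_-+B(t)\}_{t\in\R}$. The claim follows from the homotopy
invariance of the spectral flow \cite{BLP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}\,$(iii)$]
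Put $\theta(\mu)=\pi^{-1}\Im F_+(i\mu)$ for $\mu>0$. By \eqref{5.3},
$\langle\xi_n^+,(\nu^2+\mu^2)^{-1}\rangle=\pi\theta(\mu)/\mu$. Differentiation in $\mu$ gives
\[
\big\langle\xi_n^+,(\nu^2+\mu^2)^{-2}\big\rangle=\frac{\pi}{2\mu^3}\big(\theta(\mu)-\mu\theta'(\mu)\big).
\]
For $z<0$, \eqref{6.7} therefore yields
\[
z\tr\Rem_n\big[(\bH_2(s)-z)^{-1}-(\bH_1(s)-z)^{-1}\big]
=\frac12\int_\R\frac{\theta(\mu)-\mu\theta'(\mu)}{(1+u^2)^{3/2}}\,du ,
\]
where $\mu=|z|^{1/2}(1+u^2)^{1/2}$. The harmonic function $\pi^{-1}\Im F_+$ has the nontangential
limit $\theta_0$ at zero. By the interior gradient estimate, $\mu\theta'(\mu)\to0$ as
$\mu\downarrow0$. By Lemma~\ref{l5.1}, $\theta(\mu)-\mu\theta'(\mu)$ is bounded for large $\mu$.
Since $\int_\R(1+u^2)^{-3/2}\,du=2$, dominated convergence completes the proof.
\end{proof}

\end{document}
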